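\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp Sampling Thresholds for Recovering Piecewise Constant Images by Annihilating Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a piecewise constant image from low-pass Fourier samples, when its edges lie on the zero set of a trigonometric polynomial of degree $(K,L)$. The annihilating filter method finds this polynomial by solving a linear system. Ongie and Jacob showed that the method needs about $2.91KL$ samples, proved that about $9KL$ suffice, and conjectured that the smaller number is always enough. We settle this conjecture by showing that each of the two bounds is sharp, in a different sense. First, for almost every edge polynomial, the image is recovered as soon as the number of equations reaches the number of unknowns. This holds for every topology of the edge set, and for every low-pass window that is larger than the filter in both directions. Second, the conjecture is false as stated, even for a single smooth oval. For arbitrarily large degrees, we construct binary images on which the method fails for every centered square window smaller than the known sufficient one.
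\end{abstract}

\section{Introduction}

A sampling theorem relates the number of measurements of a signal to its complexity. For signals with a finite rate of innovation (FRI), this relation is well understood in one dimension \cite{vetterli}. The jumps of a piecewise constant signal are the roots of a trigonometric polynomial. Its coefficients form a filter that annihilates the Fourier coefficients of the derivative. The resulting linear system determines the filter as soon as there are as many equations as unknowns.

The jumps of an image lie on curves. Pan, Blu and Dragotti \cite{pan} extended the annihilating filter to curves which are zero sets of trigonometric polynomials. Ongie and Jacob \cite{oj15,oj16} developed this model for piecewise constant images, with applications to magnetic resonance imaging. They also obtained sampling guarantees for it. For a filter of degree $(K,L)$ and a sampling window of the same proportions, counting equations shows that about $(1+1/\sqrt2)^2KL\approx2.91KL$ samples are necessary. A positivity argument shows that a window three times as wide as the filter, containing about $9KL$ samples, is sufficient.

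Their experiments succeeded at the necessary number of samples, and they conjectured that their sufficiency theorems can be sharpened to this number \cite[Sec.~3.2]{oj16}. To our knowledge, the gap has remained open. The factor of three reappears in the theory of convex recovery from nonuniform samples \cite{obj}. It also arises for domains with an algebraic boundary of degree $d$, which Lasserre and Putinar recover from moments of order $3d$, or $2d$ in the convex case \cite{lp}; see also \cite{fatemi}. Positivity arguments of this kind use test functions whose degree is at least that of the curve. At the conjectured threshold, the available test functions have lower degree.

Our first goal is to prove that the equation count is nevertheless the exact threshold for almost every image. We regard the samples as integrals over a cycle on the complex curve defined by the filter. When the coefficients of the filter travel along closed paths, this cycle is carried to other cycles, which form a Zariski dense set. The rank of the system can therefore be tested on any convenient cycle. We choose one for which the image is replaced by point masses at the nodes of a singular curve. The rank is then decided by two polynomial interpolation problems.

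Our second goal is to determine what happens for the remaining images. We show that they include simple binary shapes, for which the window of Ongie and Jacob cannot be reduced. The gap between the two known bounds is thus the difference between typical and worst-case behavior.

Section~\ref{se:def} describes the model, and Section~\ref{se:sum} outlines the results. The geometric tools are collected in Section~\ref{se:math}. Typical images are treated in Section~\ref{se:typ}, and the worst case in Section~\ref{se:worst}. Three lemmas are proved in the appendices.

\section{Definitions}
\label{se:def}

\subsection{Notation}

Images are functions on the torus $\TT^2=(\mathbb{R}/\ZZ)^2$, with coordinates $(x,y)$. We put $z=e^{j2\pi x}$ and $w=e^{j2\pi y}$, so that $\TT^2\subset(\CC^*)^2$, and write $\bz^m=z^{m_1}w^{m_2}$ for $m\in\ZZ^2$. The space $\cP_{K,L}$ consists of the complex polynomials of degree at most $K$ in $z$ and at most $L$ in $w$. For a function $\eta$ and a pair of functions $\psi=(\psi_1,\psi_2)$, let
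\[
D\eta=(z\partial_z\eta,\,w\partial_w\eta),\qquad
\dv\psi=z\partial_z\psi_1+w\partial_w\psi_2 .
\]
The dot product on $\CC^2$ is bilinear. A property holds for \emph{generic} points if it holds outside a proper algebraic subset. A \emph{node} of $\mu$ is a point of $(\CC^*)^2$ at which $\mu$ and $D\mu$ vanish and the Hessian is invertible.

\subsection{Setting}

Fix $K,L\ge2$. We call $\mu\in\cP_{K,L}$ \emph{real} if $\mu_{K-k,L-l}=\overline{\mu_{k,l}}$ for all $k,l$. Up to a modulation, these are the real trigonometric polynomials of degree $(K,L)$. The phrase ``almost every $\mu$'' refers to Lebesgue measure on this real vector space.

Let $E(\mu)$ be the zero set of $\mu$ in $\TT^2$. The components of its complement are called \emph{regions}. An image $f$ is \emph{adapted} to $\mu$ if it is constant on each region. Its values are its \emph{amplitudes}, and it is \emph{binary} if they all equal $0$ or $1$.

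We observe the Fourier coefficients $\hat f[k]$ on a \emph{low-pass window}. By this we mean a rectangle of $(K+M+1)\times(L+N+1)$ frequencies with the origin in its interior. Equivalently, we know $\int fh$ for all $h$ in
\[
\cH=\chi\,\cP_{K+M,L+N},\qquad \chi=z^{-\alpha}w^{-\beta},
\]
where $0<\alpha<K+M$ and $0<\beta<L+N$. The \emph{annihilation equations} for an unknown $\eta\in\cP_{K,L}$ are
\begin{equation}\label{eq:ann}
\int_{\TT^2} f\,\dv(\chi\eta\phi)\,dx\,dy=0
\quad\text{for all }\phi\in\cP_{M,N}^2 .
\end{equation}
They state that the Fourier coefficients of $\eta\nabla f$ vanish wherever they can be computed from the samples. This is system (18) of \cite{oj16}.

If $f$ is adapted to $\mu$, then $\eta=\mu$ solves \eqref{eq:ann} \cite[Prop.~1]{oj16}. The method \emph{succeeds} if every solution is a multiple of $\mu$. Counting equations gives the necessary condition \cite[Prop.~4]{oj16}
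\begin{equation}\label{eq:count}
2(M+1)(N+1)\ \ge\ n:=(K+1)(L+1)-1 .
\end{equation}

Suppose that $f$ is the indicator of a simply connected region whose boundary is $E(\mu)$, and that $\mu$ has minimal degree. Then the method succeeds on the centered window with $(M,N)=(2K,2L)$ \cite[Th.~1]{oj16}. The conjecture asserts that this theorem, and its extension to several regions, remain true whenever \eqref{eq:count} holds.

\section{Summary of Main Results}
\label{se:sum}

\subsection{Typical Images}

Theorem~\ref{th:typ} shows that \eqref{eq:count} is sufficient for almost every $\mu$, provided that $M,N\ge1$. No additional samples are needed, and the edge set may have any topology. The same samples also determine the amplitudes. For example, when $K=L=6$, an $11\times11$ window suffices in place of $19\times19$. This is the case observed numerically in \cite[Fig.~3]{oj16}.

\subsection{Worst-Case Images}

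Theorem~\ref{th:worst} gives, for every $p\ge1$, a binary image of degree $(2p,2p)$ on which the method fails with $(6p-1)\times(6p-1)$ samples. The next centered square window is the sufficient one. For $p=1$ the image satisfies the hypotheses of \cite[Th.~1]{oj16}, and so it disproves the conjecture as stated.

\subsection{Scope}

Both thresholds concern the linear system \eqref{eq:ann}, rather than arbitrary nonlinear decoders. Theorem~\ref{th:typ} does not cover the extreme windows with $M=0$ or $N=0$. It also makes no claim about prescribed families of measure zero, such as reducible polynomials.

\section{Mathematical Prerequisites: Samples as Periods}
\label{se:math}

\subsection{The Complex Edge Curve}

A nonzero $\mu\in\cP_{K,L}$ defines a curve $\bar C$ of bidegree $(K,L)$ in $\PP^1\times\PP^1$. The lines $z=0,\infty$ and $w=0,\infty$ are called \emph{sides}, and their four intersections are called \emph{corners}. We match these corners in the natural way with the corners of the exponent rectangles of $\cP_{K,L}$, $\cP_{M,N}$ and $\cH$.

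Let $\cU$ be the set of $\mu$ for which $\bar C$ is smooth, avoids the corners, and is transversal to the sides. It is a connected, dense Zariski open set. For $\mu\in\cU$, the curve $\bar C$ is connected and has genus $(K-1)(L-1)\ge1$. It meets the sides in $2K+2L$ \emph{punctures}, whose removal leaves a curve $C\subset(\CC^*)^2$.

Homology is taken with complex coefficients. The kernel of $H_1(C)\to H_1(\bar C)$ is spanned by the small positive loops around the punctures. The only relation among these loops is that their sum is zero. Define
\begin{align*}
V&=\ker\big(H_1(C)\to H_1((\CC^*)^2)\big),\\
V_0&=\ker\big(V\to H_1(\bar C)\big).
\end{align*}
The loops generate the homology of $(\CC^*)^2$, so $V$ maps onto $H_1(\bar C)$. Hence $V_0$ is the radical of the intersection form $\langle\cdot,\cdot\rangle$ on $V$.

For real $\mu\in\cU$, the set $E(\mu)$ is the fixed locus of the involution $(z,w)\mapsto(1/\bar z,1/\bar w)$ of $\bar C$. We use the classical theorems of Harnack and Klein on such loci \cite{gh}. They state that $E(\mu)$ consists of at most $(K-1)(L-1)+1$ disjoint smooth circles. Moreover, the classes of these circles in $H_1(\bar C)$ satisfy at most one linear relation, and any such relation involves all of them.

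An adapted image with amplitude $f_i$ on the region $U_i$ defines the cycle $\gamma_f=\sum_i f_i\,\partial U_i\in V$. The coefficient of each circle is the jump of $f$ across it. By Stokes' theorem,
\begin{equation}\label{eq:stokes}
\int_{\TT^2}f\dv\psi=\frac1{(j2\pi)^2}\int_{\gamma_f}\omega_\psi,
\quad
\omega_\psi=\psi_1\frac{dw}{w}-\psi_2\frac{dz}{z}.
\end{equation}
Every nonconstant monomial is a divergence, so $\gamma_f=0$ only if $f$ is constant.

For arbitrary $\mu\in\cU$ and $\gamma\in V$, consider the bilinear form
\[
B_{\mu,\gamma}(\eta,\phi)=\int_\gamma\omega_{\chi\eta\phi},
\qquad \eta\in\cP_{K,L},\ \phi\in\cP_{M,N}^2 .
\]
It vanishes when $\eta=\mu$, so its rank is at most $n$. The method succeeds exactly when $B_{\mu,\gamma_f}$ has rank $n$.

\subsection{Analytic Continuation}

The curves $C$ form a locally trivial fibration over $\cU$. On the universal cover $\tilde\cU$, we may therefore regard $V$ as a fixed space. The integrals $\int_\gamma\omega_\psi$, called \emph{periods}, are then holomorphic functions on $\tilde\cU$. Passing between two points above the same $\mu$ amounts to applying an element of the monodromy group $\Pi\subset GL(V)$.

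Near a real point of $\cU$, the real edge curves are isotopic, and $\gamma_f$ is constant when the amplitudes are held fixed. A nonzero holomorphic function vanishes only on a null set of real $\mu$. This gives the following \emph{continuation principle}. If a determinant of periods of fixed cycles is nonzero at one point of $\tilde\cU$, then it is nonzero for almost every real $\mu$ in any such neighborhood. Countably many of these neighborhoods cover almost all real $\mu$.

The next lemma describes the monodromy. Its proof, in Appendix~\ref{ap:mon}, adapts a classical argument for groups generated by transvections \cite{deligne,janssen}.

\begin{lemma}\label{le:mon}
(a) For any two distinct sides, monodromy acts transitively on the pairs consisting of one puncture from each.

(b) If $\gamma\in V\setminus V_0$, then $\Pi\gamma$ is Zariski dense in $V$.

(c) The Zariski closure of $\Pi$ contains $T_v:\gamma\mapsto\gamma+\langle\gamma,v\rangle v$ for every $v\in V$.
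\end{lemma}

\subsection{Two Degenerations}

Periods become explicit when the curve acquires a node or approaches a corner. Let $[h]_\kappa$ denote the coefficient of $\bz^\kappa$ in $h$.

\begin{lemma}\label{le:deg}
Let $\mu_t\in\cU$ tend to $\mu_0$ as $t\to0$. The following limits hold for all $\psi\in\cH^2$.

(a) If $P$ is a node of $\mu_0$, there are cycles $\delta_t\in V$ and scalars $c_t$ such that $c_t\int_{\delta_t}\omega_\psi\to(\dv\psi)(P)$.

(b) Suppose that a corner coefficient of $\mu_t$, divided by the square of either neighboring coefficient, tends to zero. Let $\kappa$ be the corresponding corner exponent of $\cH$. Then there are puncture loops $e_t$ and $d_t$, one on each side through that corner, and scalars $c_t\to0$, such that
\[
c_t\int_{e_t}\omega_\psi\to[\dv\psi]_\kappa,\qquad
c_t\int_{d_t}\omega_\psi\to-[\dv\psi]_\kappa .
\]
\end{lemma}

\begin{proof}
(a) By the Morse lemma with parameters, $\mu_t=uv-\epsilon_t$ in local coordinates near $P$, where $0\ne\epsilon_t\to0$. Let $\delta_t$ be the boundary of the disc $\{\sqrt{\epsilon_t}\,(\zeta,\bar\zeta):|\zeta|\le1\}$. Since
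\[
d\omega_\psi=(\dv\psi)\,\frac{dz\wedge dw}{zw},
\]
Stokes' theorem gives $\epsilon_t^{-1}\int_{\delta_t}\omega_\psi\to c\,(\dv\psi)(P)$, with $c\ne0$ independent of $\psi$.

(b) By inverting variables, we may take the corner $z=w=0$, so that $\kappa=(-\alpha,-\beta)$. In terms of the coefficients of $\mu_t$, put $A=-\mu_{00}/\mu_{10}$ and $A'=-\mu_{00}/\mu_{01}$. The hypothesis gives $A,A'\to0$ and
\[
\mu_t(Au,A'v)/\mu_{00}\to1-u-v .
\]
Take for $e_t$ and $d_t$ the loops close to $|u|=\frac12$ and $|v|=\frac12$ on the line $u+v=1$.

Multiply the periods by $A^\alpha A'^\beta$. Every term of $\psi$ then contributes zero in the limit, except for the corner term $\bz^\kappa(b_1,b_2)$. This term leaves the form
\[
-u^{-\alpha}(1-u)^{-\beta}\Big(\frac{b_1}{1-u}+\frac{b_2}{u}\Big)du .
\]
Its residue at $u=0$ is
\[
-\frac{(\alpha+\beta-1)!}{\alpha!\,\beta!}\,(\alpha b_1+\beta b_2),
\]
which is a fixed nonzero multiple of $[\dv\psi]_\kappa$. The form is regular at infinity, so its residue at $u=1$ is the opposite number.
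\end{proof}

\subsection{Two Interpolation Problems}

Write $n=3s+r$ with $r\in\{1,2,3\}$, and note that $s\ge2$. We \emph{mark} the first $r$ of the corners $(K,L)$, $(0,0)$, $(K,0)$. Let $W\subset\cP_{K,L}$ be the subspace in which the marked coefficients vanish. Its dimension is $3s+1$.

\begin{lemma}\label{le:eta}
For generic $P_1,\dots,P_s\in(\CC^*)^2$, the elements $\eta\in W$ with $\eta(P_i)=0$ and $D\eta(P_i)=0$ for all $i$ are the multiples of one polynomial $\mu_0$. Each $P_i$ is a node of $\mu_0$.
\end{lemma}

For a marked corner, let $\kappa$ be its exponent in $\cH$, and let $\phi^\kappa\in\CC^2$ be the coefficient of $\phi\in\cP_{M,N}^2$ at that corner. Both coordinates of $\kappa$ are nonzero, because the window is low-pass.

\begin{lemma}\label{le:phi}
Suppose that $M,N\ge1$ and that \eqref{eq:count} holds. For generic $P_1,\dots,P_s$, the $n$ linear functionals on $\cP_{M,N}^2$ given by
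\[
\phi_1(P_i),\quad \phi_2(P_i),\quad (\dv\phi)(P_i),\quad \kappa\cdot\phi^\kappa
\]
are linearly independent. Here $i=1,\dots,s$, and $\kappa$ runs over the marked corners.
\end{lemma}

These lemmas are proved in Appendices~\ref{ap:eta} and~\ref{ap:phi}.

\section{Recovery of Typical Images}
\label{se:typ}

We now combine these tools to obtain the sampling theorem.

\begin{theorem}\label{th:typ}
Let $K,L\ge2$ and $M,N\ge1$ satisfy \eqref{eq:count}, and fix a low-pass window of size $(K+M+1)\times(L+N+1)$. For almost every real $\mu\in\cP_{K,L}$ having at least two regions, the following hold.

(i) The solutions of \eqref{eq:ann} are exactly the multiples of $\mu$, for every nonconstant binary image adapted to $\mu$. The same is true for every amplitude vector outside a proper algebraic subset.

(ii) Two images adapted to $\mu$ which have the same samples are equal.
\end{theorem}

An image as in (i) is therefore the only image of degree at most $(K,L)$ with its samples. Indeed, the edge polynomial of a competitor solves the same system \eqref{eq:ann}, so it is a multiple of $\mu$, and (ii) applies.

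The count \eqref{eq:count} has a simple interpretation in the proof. A point mass in the image tests the value and the two first derivatives of the filter, and so it contributes rank three. A curve of degree $(K,L)$ can be made to have about $n/3$ nodes in general position, which is just enough. The marked corners account for the remainder of $n$ modulo three.

\subsection{Recovering the Edges}

\begin{proof}[Proof of Theorem~\ref{th:typ}(i)]
We first construct one pair $(\mu_*,\gamma_*)$ for which $B_{\mu_*,\gamma_*}$ has rank $n$. Choose points $P_i$ satisfying Lemmas~\ref{le:eta} and~\ref{le:phi}, and set
\[
\mu_t=\mu_0+t\nu+t^3\nu' .
\]
Here $\nu$ is generic in $W$, and $\nu'$ is a generic combination of the marked monomials. Since $\mu_1$ is generic in $\cP_{K,L}$, we have $\mu_t\in\cU$ for small $t\ne0$. The marked coefficients have order $t^3$. Their neighbors are unmarked and have modulus at least a constant times $|t|$. Thus Lemma~\ref{le:deg} applies at every $P_i$ and at every marked corner.

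The loops $e_t$ do not belong to $V$, so we correct them. We claim that every class in $H_1((\CC^*)^2)$ is represented by a cycle in the smooth part of $\{\mu_0=0\}$. Otherwise, a nonzero form $a\,dz/z+b\,dw/w$ has zero periods on the smooth parts of the components through $P_1$. It has at most simple poles on their normalizations, so it vanishes identically on them. This is impossible, because the two branches at $P_1$ have different tangents.

A compact cycle in the smooth part deforms to the curves $\{\mu_t=0\}$ with bounded periods. Subtracting such a cycle from $e_t$ gives an element of $V$. The limit in Lemma~\ref{le:deg}(b) is unchanged, since $c_t\to0$.

Let $\gamma_t\in V$ be the sum of these $s+r$ cycles, each multiplied by its scalar $c_t$. Then $B_{\mu_t,\gamma_t}(\eta,\phi)$ converges to
\begin{multline*}
\sum_{i=1}^s\Big\{\chi\,\big[\eta\dv\phi+(D\eta-(\alpha,\beta)\eta)\cdot\phi\big]\Big\}(P_i)\\
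+\sum_{\kappa\text{ marked}}\eta^\kappa\,(\kappa\cdot\phi^\kappa),
\end{multline*}
where $\eta^\kappa$ is the corresponding corner coefficient of $\eta$. Suppose that this vanishes for all $\phi$. By Lemma~\ref{le:phi}, $\eta\in W$, and both $\eta$ and $D\eta$ vanish at every $P_i$. By Lemma~\ref{le:eta}, $\eta$ is a multiple of $\mu_0$. The limiting form therefore has rank $n$, and so does $B_{\mu_t,\gamma_t}$ for small $t$.

Next, we show that $\gamma_f\notin V_0$ when $\mu\in\cU$ is real and $f$ is binary and nonconstant. Suppose otherwise. The jumps of $f$ then give a relation in $H_1(\bar C)$, so $f$ jumps across every circle of $E(\mu)$. A typical horizontal circle of $\TT^2$ must consequently meet $E(\mu)$ an even number of times. This number has the parity of $K$, so $K$ is even. Likewise $L$ is even.

The function $\tilde\mu=z^{-K/2}w^{-L/2}\mu$ is now real on $\TT^2$, and $f$ is the indicator of $\{\tilde\mu>0\}$ or of its complement. The Poincar\'e residue of
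\[
\frac{z^{K/2-1}w^{L/2-1}}{\mu}\,dz\wedge dw
\]
is a holomorphic form on $\bar C$. Its integral over $\gamma_f$ is a nonzero multiple of the arc-length integral of $1/|\nabla\tilde\mu|$ over $E(\mu)$. This integral is positive, which contradicts $\gamma_f\in V_0$.

Finally, transport $\gamma_f$ along a path in $\cU$ to $\mu_*$. The cycles $\gamma$ for which $B_{\mu_*,\gamma}$ has rank $n$ form a nonempty Zariski open subset of $V$. By Lemma~\ref{le:mon}(b), this subset meets $\Pi\gamma_f$. Hence some $n\times n$ minor of $B_{\mu,\gamma_f}$ is not identically zero on $\tilde\cU$. The continuation principle, applied to the finitely many binary images in each neighborhood, proves the first assertion.

For fixed $\mu$, the minor is a polynomial in the amplitudes. It is nonzero at a binary vector, which proves the second assertion.
\end{proof}

\subsection{Recovering the Amplitudes}

\begin{proof}[Proof of Theorem~\ref{th:typ}(ii)]
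Work near a real point of $\cU$, and let $F\subset V$ be the space of cycles of adapted images. By the theorems of Harnack and Klein,
\[
\dim F\le(K-1)(L-1)+1\le KL-1
\]
and $\dim(F\cap V_0)\le1$. Let $\pi_\mu$ send $\gamma\in V$ to the functional $\psi\mapsto\int_\gamma\omega_\psi$ on $\cH^2$.

It suffices to find one point of $\tilde\cU$ at which $\pi_\mu$ is injective on $F$. Injectivity then holds for almost every real $\mu$. By \eqref{eq:stokes}, two images with equal samples differ by a constant, and the sample at the origin shows that this constant is zero.

We begin with two observations. First, $\pi_\mu$ has rank at least $KL-1$ somewhere. To see this, approach a product $a(z)b(w)$, whose factors have $K$ and $L$ distinct nonzero roots. Its nodes form a $K\times L$ grid. Evaluation on this grid maps $\cH$ onto $\CC^{KL}$, and $\dv(\cH^2)$ has codimension one in $\cH$. Lemma~\ref{le:deg}(a) gives the claim.

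Second, for any fixed $0\ne\gamma\in V_0$, we have $\pi_\mu\gamma\ne0$ somewhere. Write $\gamma$ as a combination of puncture loops. The coefficients are not all equal, so two punctures on adjacent sides have different coefficients. Let a corner coefficient of an otherwise generic polynomial tend to zero. By Lemma~\ref{le:mon}(a), we may arrange that these two punctures are the ones approaching the corner. The other loops have bounded periods, and Lemma~\ref{le:deg}(b) shows that $\pi_\mu\gamma$ is unbounded.

By analyticity, there is a point of $\tilde\cU$ at which $Z=\ker\pi_\mu$ satisfies
\[
\dim Z+\dim F\le\dim V,\qquad Z\cap F\cap V_0=\{0\}.
\]
If $Z\cap F$ contains some $\gamma\ne0$, then $\gamma\notin V_0$ and $Z+F\ne V$. Choose $v\notin Z+F$ with $\langle\gamma,v\rangle\ne0$. Then
\[
Z\cap T_vF=\{\gamma'\in Z\cap F:\langle\gamma',v\rangle=0\},
\]
which is smaller than $Z\cap F$. Since $T_v$ fixes $V_0$ pointwise, we can repeat this step until the intersection is zero.

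By Lemma~\ref{le:mon}(c), we have found an element $g$ of the Zariski closure of $\Pi$ with $Z\cap gF=\{0\}$. This is a Zariski open condition on $g$, so it also holds for some $g\in\Pi$. That element gives the required point of $\tilde\cU$.
\end{proof}

\subsection{Noisy Samples}

Theorem~\ref{th:typ} also has a statistical consequence. Fix the scale of $\mu$, and consider an image for which (i) and (ii) hold. Near this image, Cramer's rule expresses $\mu$, and then the amplitudes, as smooth functions of the samples. The Jacobian of the sampling map is therefore injective. Under additive white Gaussian noise, the Fisher information matrix is invertible, so the Cram\'er--Rao bound for these parameters is already finite at the threshold \eqref{eq:count}. We make no claim about its size.

\section{Worst-Case Images}
\label{se:worst}

We next show that the exceptional set in Theorem~\ref{th:typ} cannot be removed. In this section, trigonometric polynomials are written in centered form.

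\begin{theorem}\label{th:worst}
For every $p\ge1$, there is a real trigonometric polynomial $\mu$ of degree $(2p,2p)$ with the following properties.

(i) The set $\{\mu>0\}$ consists of $p^2$ disjoint topological discs with smooth boundaries, and $\mu$ is the minimal polynomial of its boundary.

(ii) For the indicator of this set, the method fails on the centered $(6p-1)\times(6p-1)$ window, and hence on every window contained in it.

(iii) The method succeeds on the centered $(6p+1)\times(6p+1)$ window.
\end{theorem}

The construction starts with one highly symmetric oval. Symmetry reduces the annihilation equations to a single scalar condition, which we satisfy by adjusting the shape. Periodic repetition then preserves the failure while enlarging the window.

\begin{proof}
Let $p=1$. Put $X=2\pi x$, $Y=2\pi y$, $u=1-\cos X$ and $v=1-\cos Y$. For $0<\rho<1$ and $\lambda\ge0$, define
\[
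\mu=\rho-u-v-(\lambda/\rho)\,uv .
\]
The set $U=\{\mu>0\}$ is a star-shaped neighborhood of the origin. Its boundary is the whole zero set, and $\nabla\mu\ne0$ there. We look for a second solution of the form $\eta=uv-c$, which is never a multiple of $\mu$.

On the $5\times5$ window, the equations are
\[
\int_U\partial_X(\eta\phi)=\int_U\partial_Y(\eta\phi)=0
\]
for all scalar $\phi$ with frequencies in $\{-1,0,1\}^2$. Interchanging $X$ and $Y$ preserves $U$ and $\eta$, so it suffices to treat the first integral. Both $U$ and $\eta$ are even in each variable. Thus only $\phi=\sin X$ and $\phi=v\sin X$ can contribute, and the equations become
\begin{equation}\label{eq:arc}
\int\eta\,\sin X\,dY=\int\eta\,v\sin X\,dY=0,
\end{equation}
with integration along the part of $\partial U$ in the first quadrant.

On this arc, write $u=\rho a$ and $v=\rho b$. Then $0\le b\le1$ and $a=(1-b)/(1+\lambda b)$. The measure $\sin X\,dY$ is proportional to
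\[
\sqrt{\frac ab}\,\sqrt{\frac{2-\rho a}{2-\rho b}}\;db .
\]
Normalize it to a probability measure, and set $\Theta(\rho,\lambda)=\Cov(ab,b)$. The function $\Theta$ extends continuously to $\rho=0$. If $\Theta=0$, then \eqref{eq:arc} holds with $c$ equal to the mean of $uv$.

For $\rho=\lambda=0$, the variable $b$ has the beta distribution with parameters $(\frac12,\frac32)$. Its first three moments are $\frac14$, $\frac18$ and $\frac5{64}$. Since $ab=b-b^2$, we obtain $\Theta(0,0)=\frac1{64}$.

For $\rho=0$ and large $\lambda$, let
\[
I(h)=\int_0^1h\,\sqrt{\frac{1-b}{b\,(b+1/\lambda)}}\;db .
\]
As $\lambda\to\infty$, we have $I(1)\to\infty$ and $I(b^2)\to\int_0^1b\sqrt{1-b}\,db>0$. Also $I(b)\le1$, and the substitution $t=\lambda b$ gives
\[
I(a)\le\int_0^\infty\frac{dt}{\sqrt t\,(1+t)^{3/2}}=2 .
\]
Using $\lambda ab=1-a-b$, we conclude that
\[
-\lambda I(1)\,\Theta(0,\lambda)=I(1)\Cov(a+b,b)\ge I(b^2)-\frac3{I(1)} .
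\]
Hence $\Theta(0,\lambda_1)<0$ for some $\lambda_1>0$. For small $\rho>0$, it follows that $\Theta(\rho,0)>0>\Theta(\rho,\lambda_1)$. The intermediate value theorem gives $\lambda>0$ with $\Theta(\rho,\lambda)=0$. This proves (ii) for $p=1$.

For general $p$, replace $(x,y)$ by $(px,py)$ in $\mu$, $\eta$ and the image $f$. The Fourier coefficients of $\eta\nabla f$ are now supported on $p\ZZ^2$, and they vanish on $\{-p,0,p\}^2$. The $(6p-1)\times(6p-1)$ window tests exactly the frequencies in $[-(2p-1),2p-1]^2$. All of these coefficients vanish, which proves (ii).

An open set of horizontal circles meets the edge set in $2p$ points each, and the same is true of vertical circles. Thus every nonzero polynomial vanishing on the edge set has degree at least $2p$ in each variable. If its degree is $(2p,2p)$, its ratio to $\mu$ is independent of both variables. This proves (i).

Part (iii) is the argument of Ongie and Jacob. On the larger window, the test field $\bar\eta\nabla\mu$ is available for any solution $\eta$. It shows that the integral of $|\eta|^2|\nabla\mu|$ over the edge set is zero. Therefore $\eta$ vanishes there and is a multiple of $\mu$.
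\end{proof}

For $p=1$, the failing system has $18$ equations, whereas \eqref{eq:count} asks for only $8$. As $p\to\infty$, Theorem~\ref{th:worst} requires $(9+o(1))KL$ samples. By Theorem~\ref{th:typ}, a typical image of the same degree requires only $(\frac32+\sqrt2+o(1))KL$.

\section{Conclusion}

We determined how many low-pass samples the annihilating filter method needs in order to recover a piecewise constant image. For almost every edge polynomial, the equation count is exact, and it suffices for the amplitudes as well as the edges. This proves the conjecture of Ongie and Jacob in its generic form and explains their experiments. The conjecture does not hold for every image, and their sufficient window is the smallest centered square window that works in the worst case.

Since the exceptional images include simple smooth shapes, the system can be arbitrarily ill-conditioned near such shapes on every smaller centered square window. It would be useful to quantify how the conditioning for a typical image improves between the two thresholds.

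\appendices

\section{Proof of Lemma~\ref{le:mon}}
\label{ap:mon}

Fix two distinct sides. Consider the triples $(\mu,P,P')$, where $P$ and $P'$ are zeros of $\mu$ on these sides, away from the corners. They form a vector bundle over $\CC^*\times\CC^*$, and hence an irreducible variety. The part lying over $\cU$ is therefore a connected covering of $\cU$. This proves (a).

Let $\Delta\subset V$ be the set of \emph{vanishing cycles}. These are the loops of Lemma~\ref{le:deg}(a), transported along arbitrary paths in $\cU$, for degenerations in which $\bar C$ acquires one node and remains transversal to the sides and disjoint from the corners.

We use the following facts from Lefschetz theory \cite[Chs.~2--3]{voisin}, for the very ample system of curves of bidegree $(K,L)$. The monodromy around a one-nodal curve is $\gamma\mapsto\gamma\pm\langle\gamma,\delta\rangle\delta$. The images of the vanishing cycles span $H_1(\bar C)$, because $H_1(\PP^1\times\PP^1)=0$. These images are conjugate up to sign under the group generated by the corresponding transformations. In particular, none of them is zero.

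It follows that this group acts irreducibly on $H_1(\bar C)$. Indeed, a nonzero invariant subspace pairs nontrivially with some vanishing cycle. It therefore contains that cycle and all of its conjugates.

We next show that $\Delta$ spans $V$. Take a curve close to the grid $a(z)b(w)=0$. The values of a polynomial in $\cP_{K,L}$ at the $KL$ nodes can be prescribed independently, so each node can be restored separately. Thus the loop at each node belongs to $\Delta$.

A line of the grid, with neighborhoods of its nodes and punctures removed, deforms to a subsurface of $C$. Its boundary consists of vanishing cycles and of two puncture loops $e,e'$ on opposite sides. Hence $e+e'$ lies in the span of $\Delta$. By (a), this holds for every pair of loops on opposite sides. A combination of loops lies in $V$ exactly when the coefficients on opposite sides have equal sums. Such pairs therefore span $V_0$. Since $\Delta$ also spans $V/V_0=H_1(\bar C)$, it spans $V$.

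Taking powers and Zariski closures shows that the closure of $\Pi$ contains the one-parameter groups
\[
\gamma\mapsto\gamma+c\langle\gamma,\delta\rangle\delta,\qquad c\in\CC,\ \delta\in\Delta .
\]
Let $G$ be the closed group they generate. It is connected and preserves the intersection form.

For $\gamma\notin V_0$, let $O$ be the Zariski closure of $G\gamma$, which is irreducible. Its image spans a nonzero invariant subspace of $H_1(\bar C)$, and hence all of $H_1(\bar C)$. So for each $\delta\in\Delta$, we have $\langle\gamma',\delta\rangle\ne0$ for all $\gamma'$ in a dense open subset of $O$. For these $\gamma'$, the line $\gamma'+\CC\delta$ lies in $O$. Taking closures gives $O+\CC\delta=O$. Since $\Delta$ spans $V$, we obtain $O=V$, which proves (b).

Finally, $G$ contains $gT_\delta g^{-1}=T_{g\delta}$ for all $g\in G$. The orbit $G\delta$ is dense and $G$ is closed, which proves (c). \hfill$\square$

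\section{Proof of Lemma~\ref{le:eta}}
\label{ap:eta}

We follow Terracini's method for double points; see \cite{cc}. Let $P=(P_1,\dots,P_s)$ range over the open set on which the $3s$ conditions have their largest rank on $W$. Let $J$ be the set of pairs $(P,\mu)$ in which $\mu\in W$ satisfies these conditions. Since $\dim W=3s+1$, this is a vector bundle with nonzero fibers. It is smooth, irreducible, and invariant under permutations of the points.

Let $H_i$ be the Hessian of $\mu$ at $P_i$. A tangent vector $(\dot P,\dot\mu)$ to $J$ satisfies
\begin{equation}\label{eq:tan}
\dot\mu(P_i)=0,\qquad \nabla\dot\mu(P_i)=-H_i\dot P_i ,
\end{equation}
and every $\dot P$ occurs in some tangent vector.

Suppose first that all $H_i$ are invertible at one point of $J$, and hence at a generic point. By \eqref{eq:tan}, elements of $W$ vanishing at the $P_i$ can have arbitrary gradients there. The values at $s$ generic points can also be prescribed. Thus the $3s$ conditions are independent, and the lemma follows.

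Suppose instead that some $H_i$ is singular at every point of $J$. Choose $\dot P\ne0$ with $H_i\dot P_i=0$ for all $i$, and extend it to a tangent vector. By \eqref{eq:tan}, $\dot\mu$ lies in the fiber of $J$, so $(\dot P,0)$ is tangent as well. The projection $J\to W$ therefore has generic fibers of positive dimension.

Consequently, at a generic point of $J$, some $P_i$ lies on a curve of singular points of $\mu$, that is, on a repeated factor. By irreducibility and symmetry, every $P_i$ does. Thus, for generic $P$, there is a nonzero $\mu=Q^2R\in W$ with $Q(P_i)=0$ for all $i$.

No nonzero element of a fixed linear space of dimension at most $s$ vanishes at $s$ generic points. We obtain a contradiction by placing $Q$ in one of finitely many such spaces. Let $(a,b)$ be the bidegree of $Q$, and recall that
\[
3(s+1)=(K+1)(L+1)+2-r .
\]

If $(2a,2b)=(K,L)$, then $R$ is constant and the $r$ marked coefficients of $Q$ vanish. So $Q$ lies in a space of dimension $d=(a+1)(b+1)-r$, and
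\[
3(s+1-d)=(a-1)(b-1)+2r-1>0 .
\]

Otherwise, interchanging the variables if necessary, we have $2a\le K-1$. Then $d=(a+1)(b+1)\le(K+1)(L+2)/4$, and
\[
12(s+1-d)\ge(K+1)(L-2)+8-4r .
\]
Since $r=3$ forces $K,L\ge3$, this gives $d\le s$ except in two cases. The first is $r=3$ and $K=L=3$, where directly $d\le4=s$.

The second is $r=2$ and $L=2$, with $2a=K-1$, $b=1$ and $d=s+1$. Here $R=R_0+R_1z$, and the two marked coefficients of $\mu$ are $Q_{00}^2R_0$ and $Q_{a1}^2R_1$. Since $R\ne0$, one of $Q_{00}$ and $Q_{a1}$ vanishes. Thus $Q$ lies in one of two spaces of dimension $s$. \hfill$\square$

\section{Proof of Lemma~\ref{le:phi}}
\label{ap:phi}

We cut the exponent rectangle of $\cP_{M,N}$ into small blocks, in the manner of Dumnicki \cite{dumnicki} and Draisma \cite{draisma}.

For a set $S$ of exponents, let $\Omega_S$ be spanned by the fields $\bz^mc$ with $m\in S$ and $c\in\CC^2$. At a marked corner, we allow only those $c$ with $\kappa\cdot c=0$. Say that $S$ \emph{supports} $k$ points if evaluation of $(\phi,\dv\phi)$ at $k$ generic points maps $\Omega_S$ onto $\CC^{3k}$. The corner functionals are independent, so it suffices to show that the whole rectangle supports $s$ points. The field $\bz^mc$ evaluates at $P$ to
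\[
P^m\,(c,\ m\cdot c)\in\CC^3 .
\]

\subsection{Combining Blocks}

Suppose that $S$ and $S'$ are strictly separated by a line and support $k$ and $k'$ points. Then their union supports $k+k'$ points. To see this, select $3k$ and $3k'$ monomial fields giving nonzero determinants. Choose $\ell\in\ZZ^2$ with $\ell\cdot m>\ell\cdot m'$ for all $m\in S$ and $m'\in S'$. Multiply the first $k$ points coordinatewise by $(t^{\ell_1},t^{\ell_2})$. In the Laplace expansion of the combined determinant along their rows, the highest power of $t$ occurs only once. Its coefficient is, up to sign, the product of the two nonzero determinants.

We use three kinds of blocks.

A \emph{corner pair} consists of a marked corner $m$ and an unmarked horizontal or vertical neighbor $m'$. It supports one point. Indeed, the determinant is a nonzero multiple of $(m-m')\cdot c$, where $c\ne0$ satisfies $\kappa\cdot c=0$. Both coordinates of $c$ are nonzero, since this is true of $\kappa$.

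An \emph{ordinary pair} of unmarked exponents also supports one point, by the same calculation with a suitable $c$.

A \emph{triangle} of noncollinear unmarked exponents $m_1,m_2,m_3$ supports two points $P,P'$. For generic points, the ratios $\xi_i=P'^{m_i}/P^{m_i}$ are distinct. After rescaling, a field in the kernel gives vectors $c_i$ with
\[
\sum_i(c_i,\,m_i\cdot c_i)=\sum_i\xi_i\,(c_i,\,m_i\cdot c_i)=0 .
\]
Eliminating $c_1$, and then $c_3$, yields $(m_2-m_3)\cdot c_2=0$. Likewise $(m_2-m_1)\cdot c_2=0$. Hence $c_2=0$, and by symmetry the kernel is zero.

We will remove $r$ corner pairs and then triangles, each separated by a line from what remains, until at most two exponents are left. If two are left, they form an ordinary pair. At most two dimensions go unused in this process. The rectangle therefore supports
\[
\big\lfloor\big(2(M+1)(N+1)-r\big)/3\big\rfloor\ge s
\]
points, as required.

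\subsection{Cutting the Rectangle}

By symmetry, assume that there are $a$ columns and $b$ rows with $2\le a\le b$. We may also assume that the marked corners are the first $r$ of top right, bottom left and bottom right. If $r=3$, then $n\ge15$ and $ab\ge8$. In that case, either $b\ge4$ or $a=b=3$.

For $r=a=b=3$, number the columns and rows from $1$ to $3$. Remove, in this order, the corner pairs
\[
\{(3,1),(3,2)\},\quad\{(1,1),(2,1)\},\quad\{(2,3),(3,3)\}.
\]
Each is cut off by a line, and a triangle remains.

In all other cases, remove vertical corner pairs, each of which is cut off by a nearly vertical line. The first and last columns then contain $g$ and $h$ consecutive exponents, where $(g,h)$ is
\[
(b,b-2),\qquad(b-2,b-2),\qquad\text{or}\qquad(b-2,b-4).
\]
All other columns are full. Note that $0<h<b$ if $b$ is odd.

While at least three columns remain, counting the two outer ones even if empty, eliminate the last one as follows. Repeatedly remove its top two exponents together with the top exponent of the preceding column. If a single exponent is left, remove it together with the top two exponents of the preceding column.

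These triangles are cut off by lines. Place the last two columns at abscissas $0$ and $1$. After $i$ removals, their top heights are $y_0=b-i$ and $y_1\le b-2i$. The line through $(0,y_0-\frac12)$ and $(1,y_1-\frac32)$ passes above height $b$ at all abscissas at most $-1$. So it separates the next triangle. A sufficiently steep line separates the final triangle when $h$ is odd.

The new last column has $b-h/2$ exponents if $h$ is even, and $b-(h+3)/2$ if $h$ is odd. An odd $h$ is at most $b-1$, so the new count is at least $(b-2)/2$. When $b$ is odd, the new count is again strictly between $0$ and $b$. The step can therefore be repeated.

We arrive at two columns whose sizes satisfy
\[
g\le2h+2,\qquad h\le2g+2 .
\]
These inequalities also hold when $a=2$ from the start. As long as three or more exponents remain, remove the top two from the longer column and the top one from the other. This triangle is cut off by a line, and both inequalities are preserved. The process ends with at most two exponents. \hfill$\square$

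\end{document}
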